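\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rap}{\operatorname{RapDec}(\lambda)}

\begin{document}

\title[A short proof of local smoothing for FIO]
{A short proof of local smoothing for Fourier integral operators with cinematic curvature in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local smoothing theorem of Gao, Miao and Yang for Fourier integral operators with cinematic curvature, in the sharp form later obtained by Gao, Liu, Miao and Xi. One non-stationary phase lemma is used twice. It lets the superorthogonality argument of Cushman, Demeter and Wu run directly for variable coefficients, and it bounds the resulting square function. No induction on scales, decoupling, multilinear restriction estimate or maximal function estimate is needed.
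\end{abstract}
\maketitle

\section{Introduction}

This note deals with Fourier integral operators that send functions of two variables to functions of three and satisfy the cinematic curvature condition. The model is $f\mapsto e^{it\sqrt{-\Delta}}f$ in the plane, and the class includes the wave propagators of Riemannian surfaces. Sogge's local smoothing problem \cite{Sogge91} asks how much of the $L^p$ regularity lost at a fixed time is recovered by integrating in time. Mockenhaupt, Seeger and Sogge \cite{MSS} took up this question for the whole class.

Let $Z$ and $Y$ be paracompact manifolds of dimensions $3$ and $2$, and let $\mathscr C\subset (T^*Z\setminus0)\times(T^*Y\setminus0)$ be a homogeneous canonical relation. Write $\varPi_{T^*Y}$ and $\varPi_Z$ for its projections to $T^*Y\setminus 0$ and $Z$. The \emph{cinematic curvature condition} asks that
\[
\operatorname{rank} d\varPi_{T^*Y}\equiv4,\qquad \operatorname{rank} d\varPi_{Z}\equiv3,
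\]
and that each cone $\Gamma_{z}=\{\zeta:(z,\zeta,y,\eta)\in\mathscr C\text{ for some }(y,\eta)\}\subset T^*_zZ\setminus0$ have a nonzero principal curvature at every point.

Gao, Miao and Yang \cite[Theorem 1]{GMY}, extending the constant coefficient results of \cite{LV,Lee}, proved that under this condition every $\mathscr F\in I^{\sigma-1/4}(Z,Y;\mathscr C)$ maps $L^p_{\rm comp}$ to $L^p_{\rm loc}$ when $\sigma<-\sigma(p)$, where
\[
\sigma(p)=\begin{cases}0,&2<p\le3,\\[2pt]
\frac14-\frac3{4p},&3<p\le4,\\[2pt]
\frac38-\frac5{4p},&4<p<6.\end{cases}
\]
After Guth, Wang and Zhang \cite{GWZ} settled the Euclidean problem, Gao, Liu, Miao and Xi \cite{GLMX} obtained the sharp exponent. This is the form in which we prove the result.

\begin{theorem}\label{main}
Let $\mathscr C$ satisfy the cinematic curvature condition, let $\mathscr F\in I^{\sigma-1/4}(Z,Y;\mathscr C)$, and let $2\le p<\infty$. Then
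\[
\|\mathscr Ff\|_{L^p_{\rm loc}(Z)}\le C\|f\|_{L^p_{\rm comp}(Y)}
\quad\text{whenever}\quad
\sigma<-\sigma_*(p),\qquad \sigma_*(p):=\max\Bigl\{0,\frac12-\frac2p\Bigr\}.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{GMY}, because $\sigma_*(p)=0\le\sigma(p)$ for $2<p\le4$ and $\sigma(p)-\sigma_*(p)=\frac{6-p}{8p}>0$ for $4<p<6$. Only the proof is new.
\end{remark}

The applications in \cite{GMY} to maximal functions, wave equations and averages over curves use only the statement of the theorem. For instance, the standard parametrix gives the following.

\begin{corollary}
Let $u$ solve the wave equation on a compact Riemannian surface $M$ without boundary, with Cauchy data $(u_0,u_1)$. If $I$ is a compact interval, $2\le p<\infty$ and $\sigma<-\sigma_*(p)$, then
\[
\|u\|_{L^p_{\alpha+\sigma}(M\times I)}\le C\bigl(\|u_0\|_{L^p_\alpha(M)}+\|u_1\|_{L^p_{\alpha-1}(M)}\bigr).
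\]
\end{corollary}

Both earlier proofs bound the operator by a square function, through an induction on scales over a class of phases that is stable under rescaling. The induction in \cite{GMY} relies on the multilinear estimate of \cite{BCT} and on variable coefficient decoupling \cite{BHS}. The one in \cite{GLMX} relies on \cite{GWZ} at small scales and on a variable coefficient Kakeya-type estimate at large scales. Both papers then bound the square function as in \cite{MSS}, which requires a Nikodym maximal theorem and C\'ordoba's inequality for sectors \cite{Cordoba}. We use none of these results.

The closest work to ours is that of Cushman, Demeter and Wu \cite{CDW}. They found a short proof of the square function estimate for the Euclidean cone, based on the fact that a linear relation among four ordered points of the cone has alternating signs. Their argument uses exact Fourier supports, which are not available for variable coefficients. Our main observation, Lemma \ref{lem:phase}, replaces them: when the signs do not alternate, all derivatives of the relevant phase are controlled by its gradient, on the whole support of the amplitude. The coefficients therefore never have to be frozen. Applied to two pairs of coalescing points, the same lemma also replaces the Nikodym and C\'ordoba estimates.

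Section \ref{sec:prelim} reduces Theorem \ref{main} to two $L^4$ inequalities and proves Lemma \ref{lem:phase}. Section \ref{sec:reverse} bounds the operator by the square function. Its algebraic part, Lemma \ref{lem:CDW}, is the argument of \cite{CDW} with an error term, and we include the proof. Section \ref{sec:forward} bounds the square function. The frequency decomposition used there is modelled on the Kakeya-type estimate of \cite{GWZ}, and the mixed $L^2$--$L^\infty$ form of the bound is in the spirit of the wave packet density estimates of \cite{GHLW}. The appendix proves a local form of Bessel's inequality.

\subsection*{Notations}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the function $f$, the frequency $\lambda$, and all indices and scales. We write $A\approx B$ if $A\lesssim B\lesssim A$, and $A\lessapprox B$ if $A\lesssim_\e\lambda^\e B$ for every $\e>0$. The symbol $\Rap$ denotes a quantity that is $O_N(\lambda^{-N})$ for every $N$. The Fourier transform is $\widehat f(\eta)=\int e^{-iy\cdot\eta}f(y)\dif y$. For a function $k$ on $\R^2$ and a scale $\rho>0$, put
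\[
k_\rho(x)=\rho^{-3}k(x_1/\rho^2,x_2/\rho).
\]
We fix $\varphi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and a weight $w$ on $\R^2$ with
\[
w(x)\approx(1+|x|)^{-3},\qquad \supp\widehat w\subset[-\tfrac12,\tfrac12]^2.
\]
One may take $w=(1+|\cdot|)^{-3}*|\zeta|^2$, where $0\ne\widehat\zeta\in C_c^\infty((-\frac14,\frac14)^2)$.

\section{Preliminaries and reductions}\label{sec:prelim}

From the general theory we need only the local form of the operator; see \cite{MSS} or \cite[Chapter 8]{Soggebook}. On compact sets, and modulo an operator with smooth kernel, $\mathscr F$ is a finite sum of operators which in suitable coordinates read
\begin{equation}\label{eq:local}
f\mapsto\int_{\R^2}e^{i\phi(z,\eta)}b(z,\eta)\widehat f(\eta)\dif\eta,\qquad z\in\R^3.
\end{equation}
Here $b$ is a symbol of order $\sigma$ with compact $z$-support, and $\phi$ is real, smooth for $\eta\neq0$ and homogeneous of degree one in $\eta$. At each $(z,\eta_0)\in\supp b$,
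\begin{itemize}
\item[$\mathbf H_1$] the vectors $\partial_{\eta_1}\nabla_z\phi$ and $\partial_{\eta_2}\nabla_z\phi$ are linearly independent;
\item[$\mathbf H_2$] if $\mathbf n$ is their unit normal, the Hessian of $\eta\mapsto\langle\nabla_z\phi(z,\eta),\mathbf n\rangle$ at $\eta_0$ has rank one.
\end{itemize}
It suffices to treat \eqref{eq:local} for $f$ supported in a fixed compact set $\Omega$. After a partition of unity, a translation and a rotation, $b$ is supported in a small conic neighborhood of $(0,\mathbf e_2)$, whose size is fixed in \S\ref{sec:normal}. There we use the coordinates
\[
\eta=r(s,1),\qquad \phi(z,\eta)=r\,h(z,s),\qquad r>0.
\]

Take $\beta\in C_c^\infty((\frac14,4))$ with $\sum_{j\in\Z}\beta(4^{-j}r)=1$ for $r>0$. Up to an operator with smooth kernel, \eqref{eq:local} equals $\sum_\lambda\lambda^\sigma T_\lambda$, where $\lambda$ runs over the large powers of $4$ and
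\[
T_\lambda f(z)=\int e^{i\phi(z,\eta)}a(z,\eta/\lambda)\widehat f(\eta)\dif\eta,\qquad
a(z,\eta)=\lambda^{-\sigma}b(z,\lambda\eta)\beta(\eta_2).
\]
The amplitude $a$ is bounded in $C_c^\infty$ uniformly in $\lambda$. Thus Theorem \ref{main} follows from
\begin{equation}\label{eq:goal}
\|T_\lambda f\|_p\lessapprox\lambda^{\sigma_*(p)}\|f\|_p,\qquad \supp f\subset\Omega.
\end{equation}

Let $\delta=\lambda^{-1/2}$ and $s_\nu=\nu\delta$ for $\nu\in\Z$. Choose $\chi\in C_c^\infty((-1,1))$ with $\sum_\nu\chi(\cdot-\nu)=1$, and $\tilde\beta\in C_c^\infty((\frac18,8))$ equal to $1$ on $[\frac14,4]$. Define
\[
\widehat{f_\nu}(\eta)=\chi(s/\delta-\nu)\tilde\beta(r/\lambda)\widehat f(\eta),\qquad
F_\nu=T_\lambda f_\nu,\qquad S=\Bigl(\sum_\nu|F_\nu|^2\Bigr)^{1/2}.
\]
We keep only the $O(\lambda^{1/2})$ indices $\nu$ for which the sector $|s-s_\nu|\le\delta$ meets the support of $b$. Then $T_\lambda f=\sum_\nu F_\nu$.

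\begin{theorem}\label{thm:square}
For $f\in L^2(\R^2)$ and all $\e,N>0$,
\begin{equation}\label{eq:reverse}
\|T_\lambda f\|_4\lesssim_{\e,N}\lambda^\e\|S\|_4+\lambda^{-N}\|f\|_2.
\end{equation}
If $f$ is bounded and supported in $\Omega$, then
\begin{equation}\label{eq:forward}
\|S\|_4\lessapprox\|f\|_2^{1/2}\|f\|_\infty^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:reverse} is the square function estimate of \cite{GLMX}. In \cite{GMY} it appears with a further loss $\lambda^{1/16}$, and is supplemented by an $L^3$ analogue. That analogue is not needed for Theorem \ref{main} and is not reproved here.
\end{remark}

Along the way we shall also verify the familiar bounds
\begin{equation}\label{eq:easy}
\|T_\lambda f\|_2\lessapprox\|f\|_2,\qquad \|T_\lambda f\|_\infty\lesssim\lambda^{1/2}\|f\|_\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{thm:square} and \eqref{eq:easy}]
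If $|f|\le\mathbf 1_E$ with $E\subset\Omega$, Theorem \ref{thm:square} gives $\|T_\lambda f\|_4\lessapprox|E|^{1/4}$. By \eqref{eq:easy} and H\"older's inequality,
\begin{equation}\label{eq:restricted}
\|T_\lambda f\|_p\lessapprox\lambda^{\sigma_*(p)}|E|^{1/p},\qquad 2\le p<\infty.
\end{equation}
Now let $\supp f\subset\Omega$ and $\|f\|_p=1$. Apply \eqref{eq:restricted} to the part of $f$ where $|f|\le1$, and, after dividing by $2^k$, to each of the $O(\log\lambda)$ parts where $2^{k-1}<|f|\le2^k$ with $2\le2^k\le\lambda^2$. Each part contributes $\lessapprox\lambda^{\sigma_*(p)}$. The remaining part $g$ has $\|g\|_1\le\lambda^{-2}$, so $\|T_\lambda g\|_p\lesssim\|T_\lambda g\|_\infty\lesssim\lambda^2\|g\|_1\le1$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Normalization of the phase}\label{sec:normal}
At $(0,\mathbf e_2)$ the two vectors in $\mathbf H_1$ are $\nabla_zh_s$ and $\nabla_zh$. By homogeneity, the only entry of the Hessian in $\mathbf H_2$ that can be nonzero is $\langle\nabla_zh_{ss},\mathbf n\rangle$. Hence $\nabla_zh,\nabla_zh_s,\nabla_zh_{ss}$ are linearly independent at $(z,s)=(0,0)$, and a linear change of $z$ gives $\nabla_zh(0,s)=(1,s,s^2)+O(s^3)$. Choose a ball $B\subset\R^3$ and a closed interval $J\subset[-\frac1{10},\frac1{10}]$, both centered at $0$, such that $h$ is smooth near $\overline B\times J$ and
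\begin{equation}\label{eq:normal}
\sum_{j=0}^2\ \sup_{B\times J}\bigl|\partial_s^j\bigl(\nabla_zh(z,s)-(1,s,s^2)\bigr)\bigr|\le\frac14.
\end{equation}
We take $b$ to be supported where $z\in\frac12B$ and $s\in\frac12J$. Since $\lambda$ is large, $s_\nu\pm\delta\in J$ for all our indices.

For $s\in J$, the differential of $z\mapsto(h(z,s),h_s(z,s),z_3)$ is within $\frac35$ of the identity on $B$. This map is therefore uniformly bi-Lipschitz, and
\begin{equation}\label{eq:push}
\int_B\bigl|g\bigl(h(z,s),h_s(z,s)\bigr)\bigr|\dif z\lesssim\|g\|_{L^1(\R^2)}.
\end{equation}

\subsection{A non-stationary phase lemma}
Let $\ell$ be a finite real linear combination of the functionals $g\mapsto g(t)$ and $g\mapsto g'(t)$, $t\in J$. All the phases we integrate in $z$ have the form $\ell(h(z,\cdot))$. For the model $h=z_1+z_2s+z_3s^2$, such a phase is linear in $z$ with frequency $(\ell(1),\ell(s),\ell(s^2))$. The next lemma gives a condition under which this frequency governs the general case too.

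\begin{lemma}\label{lem:phase}
Let $\alpha,\alpha'\in J$ be distinct, let $q(s)=(s-\alpha)(s-\alpha')$, and put
\[
\Lambda=\max\{|\ell(1)|,\ |\ell(s-\alpha)|,\ |\ell(q)|\}.
\]
Suppose that $\Lambda>0$ and that, for real $g\in C^2(J)$,
\begin{equation}\label{eq:hyp}
|\ell(g)|\le\Lambda\|g''\|_\infty\qquad\text{whenever } g(\alpha)=g(\alpha')=0.
\end{equation}
Then for all $A\in C_c^\infty(B)$ and all integers $N\ge 0$,
\[
\Bigl|\int e^{i\ell(h(z,\cdot))}A(z)\dif z\Bigr|\le C_{N,h}\,\Lambda^{-N}\|A\|_{C^N}.
\]
\end{lemma}

\begin{proof}
Any real $g\in C^2(J)$ can be written as
\[
g(s)=g(\alpha)+\frac{g(\alpha')-g(\alpha)}{\alpha'-\alpha}(s-\alpha)+g_0(s),
\]
where $g_0$ vanishes at $\alpha,\alpha'$ and $g_0''=g''$. Hence
\begin{equation}\label{eq:norm}
|\ell(g)|\le\Lambda\bigl(\|g\|_\infty+\|g'\|_\infty+\|g''\|_\infty\bigr).
\end{equation}
Let $\Phi(z)=\ell(h(z,\cdot))$. Applying \eqref{eq:norm} to the $z$-derivatives of $h$ shows that each derivative of $\Phi/\Lambda$ is bounded on $B$, independently of $\ell,\alpha,\alpha'$. Since $|\alpha|,|\alpha'|\le\frac1{10}$, the vector $\xi=(\ell(1),\ell(s),\ell(s^2))$ satisfies $|\xi|\ge\Lambda/2$. Applying \eqref{eq:norm} to $\mathbf e\cdot(\nabla_zh-(1,s,s^2))$ for unit vectors $\mathbf e$, and using \eqref{eq:normal}, we get $|\nabla\Phi-\xi|\le\Lambda/4$. Thus $|\nabla\Phi|\ge\Lambda/4$ on $B$, and $N$ integrations by parts finish the proof.
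\end{proof}

\subsection{Kernel estimates}
For $s\in J$, $z\in B$ and $y\in\R^2$, let
\[
X_s(z,y)=\bigl(h(z,s)-sy_1-y_2,\ h_s(z,s)-y_1\bigr).
\]
The map $y\mapsto X_s(z,y)$ is affine and preserves area.

\begin{lemma}\label{lem:kernel}
We have $F_\nu(z)=\int\mathcal K_\nu(z,y)f_\nu(y)\dif y$ and $f_\nu=\gamma_\nu*f$, where
\[
|\mathcal K_\nu(z,y)|\lesssim(w^2)_\delta\bigl(X_{s_\nu}(z,y)\bigr),\qquad
|\gamma_\nu(y)|\lesssim w_\delta(s_\nu y_1+y_2,\,y_1).
\]
\end{lemma}

\begin{proof}
Take $\mathcal K_\nu(z,y)=\int e^{i(\phi(z,\eta)-y\cdot\eta)}a(z,\eta/\lambda)\varphi(s/\delta-\nu)\dif\eta$. Substitute $\eta=(\lambda us_\nu+v/\delta,\lambda u)$, so that $r=\lambda u$, $s=s_\nu+\delta v/u$, and the Jacobian is $\delta^{-3}$. With $x=X_{s_\nu}(z,y)$, Taylor's formula turns the phase into
\[
\frac{ux_1}{\delta^2}+\frac{vx_2}{\delta}+\frac{v^2}{u}\int_0^1(1-t)\,h_{ss}(z,s_\nu+t\delta v/u)\dif t.
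\]
Absorb the last term into the amplitude, which then lies in a bounded subset of $C_c^\infty$ as a function of $(u,v)$. The rapid decay of its Fourier transform gives the first bound. The second is the same computation with $h=0$.
\end{proof}

In particular $\|F_\nu\|_\infty\lesssim\|f\|_\infty$, which gives the second bound in \eqref{eq:easy}. For an integrable function $k$ on $\R^2$, define
\[
G_\nu[k](z)=\int k\bigl(X_{s_\nu}(z,y)\bigr)|f_\nu(y)|^2\dif y,\qquad z\in B.
\]
Lemma \ref{lem:kernel} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:major}
|F_\nu|^2\lesssim G_\nu[(w^2)_\delta]\lesssim G_\nu[w_\delta].
\end{equation}
By \eqref{eq:push} and Plancherel's theorem, for every $\rho>0$,
\begin{equation}\label{eq:L1}
\sum_\nu\int_BG_\nu[w_\rho]\dif z\lesssim\sum_\nu\|f_\nu\|_2^2\lesssim\|f\|_2^2.
\end{equation}

From now on we fix $\e>0$ and put $K=32\lceil\lambda^\e\rceil$. Constants, including those in $\Rap$, may depend on $\e$.

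\section{$L^4$ square function estimate via superorthogonality}\label{sec:reverse}

In this section we prove \eqref{eq:reverse}. For integers $j,k,l,m$, let
\[
\Pi(j,k,l,m)=(j-l)(j-m)(k-l)(k-m).
\]
This is negative when the pairs $\{j,k\}$ and $\{l,m\}$ interlace. If it is positive, then $l$ and $m$ are either both outside the closed interval spanned by $j$ and $k$, or both strictly inside it. In either case one of the two pairs spans a closed interval that misses the other pair.

\begin{lemma}\label{lem:quartic}
Let $\nu_1,\dots,\nu_4$ be congruent modulo $K$, with $\Pi(\nu_1,\nu_2,\nu_3,\nu_4)>0$. Then
\[
\Bigl|\int F_{\nu_1}F_{\nu_2}\overline{F_{\nu_3}F_{\nu_4}}\dif z\Bigr|\le\Rap\|f\|_2^4.
\]
Also $|\int F_{\nu_1}\overline{F_{\nu_3}}\dif z|\le\Rap\|f\|_2^2$ whenever $\nu_1\ne\nu_3$ are congruent modulo $K$.
\end{lemma}

\begin{proof}
After conjugating and relabelling, we may assume that $\nu_1\le\nu_2$ and $\nu_3,\nu_4\notin[\nu_1,\nu_2]$. Insert the definition of each $F_{\nu_j}$ and integrate first in $z$, with the frequencies $r_j(t_j,1)\in\supp\widehat{f_{\nu_j}}$ fixed. The amplitude is bounded in $C_c^\infty(B)$, and the phase is $\ell(h(z,\cdot))$ with
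\[
\ell(g)=r_1g(t_1)+r_2g(t_2)-r_3g(t_3)-r_4g(t_4).
\]
In Lemma \ref{lem:phase} take $\alpha=s_{\nu_1}-\delta$ and $\alpha'=s_{\nu_2}+\delta$. Then $q(t_1),q(t_2)\le0$, while $q(t_3),q(t_4)\ge(K-2)^2\delta^2$. So there is no cancellation in $\ell(q)$, and since $r_j\approx\lambda=\delta^{-2}$,
\[
\Lambda\ge|\ell(q)|=\sum_jr_j|q(t_j)|\gtrsim K^2.
\]
If $g(\alpha)=g(\alpha')=0$, the error formula for linear interpolation gives $|g|\le\frac12\|g''\|_\infty|q|$ on $J$. Thus \eqref{eq:hyp} holds, and the $z$-integral is $\Rap$. As $\|\widehat{f_\nu}\|_1\lesssim\lambda\|f\|_2$, the first claim follows. For the second, repeat the argument with $\nu_2=\nu_1$ and $\ell(g)=r_1g(t_1)-r_3g(t_3)$.
\end{proof}

By the second claim, \eqref{eq:major} and \eqref{eq:L1}, the sum of the $F_\nu$ over one residue class has $L^2$ norm $O(\|f\|_2)$. Hence $\|T_\lambda f\|_2\lesssim K\|f\|_2$, which completes the proof of \eqref{eq:easy}.

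The next lemma is a version of \cite[Theorem 1.1]{CDW} that allows errors. The proof is theirs, up to bookkeeping.

\begin{lemma}\label{lem:CDW}
Let $U_1,\dots,U_n\in L^4(\R^3)$, and define $W\ge 0$ and $\mathcal E\ge0$ by
\[
W^2=\sum_j|U_j|^2,\qquad
\mathcal E^4=\sum_{\Pi(j,k,l,m)>0}\Bigl|\int U_jU_k\overline{U_lU_m}\Bigr|.
\]
Then $\|\sum_jU_j\|_4\lesssim(\log2n)^2(\|W\|_4+\mathcal E)$.
\end{lemma}

\begin{proof}
Put $V=\sum_{j,l}\sgn(j-l)U_j\overline{U_l}$ and $D_j=\sum_k\sgn(k-j)U_k$, where $\sgn 0=0$. Then
\[
|V|^2=\sum_{j,k,l,m}\sgn(j-l)\sgn(m-k)\,U_jU_k\overline{U_lU_m}.
\]
Exchanging $l$ and $m$ preserves both the monomial and $\Pi$, and the product of the old and new coefficients is $\sgn\Pi$. So the terms with $\Pi<0$ cancel in pairs. The terms with $\Pi>0$ contribute at most $\mathcal E^4$ to the integral. A nonzero term with $\Pi=0$ has $m=j$ or $l=k$. Each of these two families sums to $\sum_j|U_j|^2|D_j|^2$, and the terms common to both are nonnegative. Therefore
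\begin{equation}\label{eq:area}
\|V\|_2^2\le2\int\sum_j|U_j|^2|D_j|^2+\mathcal E^4.
\end{equation}

Replacing $U_j$ by $e^{ij\theta}U_j$ changes neither $W$ nor $\mathcal E$. Let $V(\theta)$ and $D_j(\theta)$ be the resulting functions, and set
\[
P(\theta)=\sum_je^{ij\theta}U_j,\qquad Q=\sup_\theta\|P(\theta)\|_4<\infty.
\]
The kernel $\kappa(t)=\frac1{2\pi}\sum_{|j|<n}\sgn(j)e^{-ijt}$ is $O(\min\{n,|t|^{-1}\})$ on $[-\pi,\pi]$, so $L:=1+\int_{-\pi}^\pi|\kappa|\lesssim\log2n$. Since $\int_{-\pi}^\pi\kappa(t)e^{ijt}\dif t=\sgn j$ for $|j|<n$,
\[
D_j(\theta)=\int_{-\pi}^\pi\kappa(t)e^{-ijt}P(\theta+t)\dif t,\qquad
|P(\theta)|^2=W^2+\int_{-\pi}^\pi\kappa(t)V(\theta+t)\dif t.
\]
The first identity gives $\|\max_j|D_j(\theta)|\|_4\le LQ$. By \eqref{eq:area} and H\"older's inequality, $\|V(\theta)\|_2\le\sqrt2\,LQ\|W\|_4+\mathcal E^2$. The second identity now gives
\[
Q^2\le\|W\|_4^2+\sqrt2\,L^2Q\|W\|_4+L\mathcal E^2,
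\]
and so $Q\lesssim L^2(\|W\|_4+\mathcal E)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:reverse}]
Apply Lemma \ref{lem:CDW} to the $F_\nu$ in one residue class modulo $K$, listed in increasing order. There are $O(\lambda^2)$ quadruples, so $\mathcal E\le\Rap\|f\|_2$ by Lemma \ref{lem:quartic}. Summing over the classes, we get
\[
\|T_\lambda f\|_4\lesssim K(\log\lambda)^2\|S\|_4+\Rap\|f\|_2.
\]
Since $\e$ is arbitrary, this is \eqref{eq:reverse}.
\end{proof}

\section{$L^4$ bound for the square function via frequency decomposition}\label{sec:forward}

In this section we prove \eqref{eq:forward}. By \eqref{eq:major}, we have to bound $\sum_\nu G_\nu[(w^2)_\delta]$ in $L^2$. We split the weight into pieces, a bounded number for each dyadic scale $\rho$, so that directions more than $K\rho$ apart do not interact. Fix $\psi\in C_c^\infty(B)$ with $0\le\psi\le1$ and $\psi=1$ on $\frac12B$.

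\begin{lemma}\label{lem:pieces}
The function $(w^2)_\delta$ is a sum of $O(\log\lambda)$ functions $\omega$, each with a scale $\rho\in[\delta,1]$, such that $|\omega|\lesssim w_\rho$ and
\begin{equation}\label{eq:far}
\Bigl|\int G_\nu[\omega]\,\overline{G_{\nu'}[\omega]}\,\psi\dif z\Bigr|\le\Rap\|f\|_2^4
\qquad\text{whenever } |s_\nu-s_{\nu'}|\ge K\rho.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta^0(u,v)=\varphi(u)\varphi(v)$. Then $\Theta^0(u,v)-\Theta^0(4u,2v)=\Theta^1+\Theta^++\Theta^-$, where
\[
\Theta^1=\bigl(\varphi(u)-\varphi(4u)\bigr)\varphi(v),\qquad
\Theta^\pm=\varphi(4u)\bigl(\varphi(v)-\varphi(2v)\bigr)\mathbf 1_{\{\pm v>0\}}.
\]
These functions are smooth and supported in $[-2,2]^2$. Moreover $|u|\ge\frac14$ on $\supp\Theta^1$, and $\pm v\ge\frac12$ on $\supp\Theta^\pm$. We have $\Theta^0(\delta^2u,\delta v)=1$ on the Fourier support of $(w^2)_\delta$. By telescoping, $(w^2)_\delta$ is the sum of the functions
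\[
\omega=(\check\Theta)_\rho*(w^2)_\delta=\bigl(\check\Theta*(w^2)_{\delta/\rho}\bigr)_\rho,
\]
where either $\rho=1$ and $\Theta=\Theta^0$, or $\rho\in[\delta,\frac12]$ is dyadic and $\Theta\in\{\Theta^1,\Theta^+,\Theta^-\}$. The bound $|\omega|\lesssim w_\rho$ follows from
\[
|\check\Theta(x-x')|\lesssim w(x)(1+|x'|)^3,\qquad
\int(1+|x'|)^3(w^2)_{\delta/\rho}(x')\dif x'\lesssim1.
\]

Now let $d=|s_\nu-s_{\nu'}|\ge K\rho$. As $d<1$, we have $\Theta\ne\Theta^0$. Fourier inversion for $\omega$ gives
\[
G_\nu[\omega](z)=\iint e^{i(uh(z,s_\nu)+vh_s(z,s_\nu))}\,\Theta(\rho^2u,\rho v)\,c_\nu(u,v)\dif u\dif v,
\qquad |c_\nu|\lesssim\|f\|_2^2,
\]
and the domain of integration has area $O(\lambda^{3/2})$. It therefore suffices to show that $\int e^{i\ell(h(z,\cdot))}\psi\dif z=\Rap$ for $(u,v)$ and $(u',v')$ in this domain, where
\[
\ell(g)=ug(\alpha)+vg'(\alpha)-u'g(\alpha')-v'g'(\alpha'),\qquad \alpha=s_\nu,\quad\alpha'=s_{\nu'}.
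\]
If $g(\alpha)=g(\alpha')=0$, Rolle's theorem gives $|\ell(g)|\le d(|v|+|v'|)\|g''\|_\infty$. By Lemma \ref{lem:phase}, we only have to check that $\Lambda\ge d(|v|+|v'|)$ and $\Lambda\gtrsim K$.

If $\Theta=\Theta^\pm$, then $v$ and $v'$ have the same sign, so
\[
\Lambda\ge|\ell(q)|=d|v+v'|=d(|v|+|v'|)\ge d/\rho\ge K.
\]
If $\Theta=\Theta^1$, then $|u'|\ge\frac1{4\rho^2}$ and $|v|+|v'|\le\frac4\rho$. Since $K\ge32$,
\[
\Lambda\ge|\ell(s-\alpha)|\ge d|u'|-|v|-|v'|\ge\frac K{4\rho}-\frac4\rho\ge\frac K{8\rho}\ge\frac4\rho\ge d(|v|+|v'|).
\]
Both requirements hold in each case.
\end{proof}

Nearby directions are handled by the following local form of Bessel's inequality, which is proved in the appendix.

\begin{lemma}\label{lem:bessel}
For $\delta\le\rho\le1$, $c\in J$ and $z\in B$,
\[
\sum_{\nu:\,|s_\nu-c|\le\rho}G_\nu[w_\rho](z)\lesssim\|f\|_\infty^2.
\]
\end{lemma}

\begin{proof}[Proof of \eqref{eq:forward}]
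Let $\omega$ and $\rho$ be as in Lemma \ref{lem:pieces}. Expanding the square, we obtain
\[
\int\Bigl|\sum_\nu G_\nu[\omega]\Bigr|^2\psi\dif z
\lesssim\sum_\nu\int_BG_\nu[w_\rho]\sum_{\nu':\,|s_{\nu'}-s_\nu|<K\rho}G_{\nu'}[w_\rho]\dif z+\Rap\|f\|_2^4.
\]
The inner sum is $O(K\|f\|_\infty^2)$, by Lemma \ref{lem:bessel} applied to $O(K)$ values of $c$. Also $\|f\|_2\lesssim\|f\|_\infty$, because $f$ is supported in $\Omega$. By \eqref{eq:L1}, the right-hand side is therefore $O(K\|f\|_\infty^2\|f\|_2^2)$. Since $\psi=1$ on the support of $S$, \eqref{eq:major} and the triangle inequality over the pieces $\omega$ give
\[
\|S\|_4^2=\Bigl\|\sum_\nu|F_\nu|^2\Bigr\|_2\lesssim K^{1/2}(\log\lambda)\|f\|_2\|f\|_\infty.
\]
This proves \eqref{eq:forward}, and with it Theorems \ref{thm:square} and \ref{main}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:bessel}]
This is the usual Carleson measure argument. We have $X_s(z,y)=(H(s),H'(s))$, where $H(s)=h(z,s)-sy_1-y_2$ satisfies $H''=O(1)$ uniformly in $y$. For $s\in J$ with $|s-c|\le\rho$, Taylor's formula gives
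\[
|H'(c)|\le|H'(s)|+O(\rho),\qquad |H(c)|\le|H(s)|+\rho|H'(s)|+O(\rho^2).
\]
Hence $w_\rho(X_s(z,y))\lesssim w_\rho(X_c(z,y))$. Tile the plane by translates $R$ of the parallelogram
\[
R_0=\{y:|cy_1+y_2|\le\rho^2,\ |y_1|\le\rho\}.
\]
Since $\sum_R|R|\sup_{y\in R}w_\rho(X_c(z,y))\lesssim1$, it is enough to show that for each $R$,
\begin{equation}\label{eq:carleson}
\sum_{\nu:\,|s_\nu-c|\le\rho}\int_R|\gamma_\nu*f|^2\lesssim|R|\,\|f\|_\infty^2.
\end{equation}
Let $3R$ be the concentric dilate of $R$, and write $f=f\mathbf 1_{3R}+g$. The contribution of $f\mathbf 1_{3R}$ obeys \eqref{eq:carleson} by Plancherel's theorem. For $|s_\nu-c|\le\rho$, the set $2R_0$ contains $\{y:|s_\nu y_1+y_2|\le\rho^2,\ |y_1|\le\rho\}$. So Lemma \ref{lem:kernel} gives, at every point of $R$,
\[
|\gamma_\nu*g|\le\|f\|_\infty\int_{\R^2\setminus2R_0}|\gamma_\nu|
\lesssim\|f\|_\infty\int_{|x|\ge\rho/\delta}w(x)\dif x\lesssim\frac\delta\rho\|f\|_\infty.
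\]
The sum has $O(\rho/\delta)$ terms, so the contribution of $g$ obeys \eqref{eq:carleson} as well.
\end{proof}

\end{document}
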